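\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{slashed}
\numberwithin{equation}{section}

\title[A Sharp Flux Criterion for the Dirac Sea]
{Summing the Causal Perturbation Expansion: \\
A Sharp Flux Criterion for the Rescaled Dirac Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Cb}{\mathscr{C}}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Pdd}{\slashed{\partial}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\supp}{supp}
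\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[1]

\begin{document}

\begin{abstract}
The rescaled causal perturbation expansion gives the fermionic projector in an external field as a
formal power series. We prove that this series converges to an idempotent operator whenever a gauge
and Lorentz invariant quantity, the causal flux, is smaller than~$\pi$. For an electromagnetic field,
this is the largest flux through a loop formed by two causal curves. The criterion applies to
radiation fields, whose sup-norm is not integrable in time. The constant~$\pi$ is optimal, even for
smooth potentials of compact support. For decaying potentials of arbitrary size, we show that the
series converges for all large masses and that the rescaled projector exists for almost every mass.
If the potential has compact support, there are only finitely many exceptional masses.
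Such masses do occur, and at each of them the rescaling produces a non-integrable singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec1}
In the vacuum, the Dirac sea consists of the solutions of negative frequency. When a time-dependent
external potential is present,
\beq \label{dirac}
(i \Pdd + \B(x) - m)\, \psi(x) = 0 \:,
\eeq
the frequency can no longer serve to select these states. The {\em{causal perturbation
expansion}}~\cite{sea} selects them with the help of the advanced and retarded Green's functions.
Finster and Grotz~\cite{FG} rescaled this expansion so that the resulting {\em{fermionic projector}}
is idempotent,
\beq \label{idem}
P_m\, P_{m'} = \delta(m-m')\: P_m \:,
\eeq
where the product refers to the indefinite inner product
$\langle \psi | \phi \rangle = \int \overline{\psi} \phi\: d^4x$.
Their main result \cite[Theorem~4.1]{FG} gives~$P_m$ explicitly to every order in~$\B$. It is a
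statement on formal power series, and it leaves two questions open: For which potentials does the
series converge? And does the rescaled projector exist in strong fields?

Later work has approached these questions from several sides. In~\cite{FT} the series is rederived
with contour integrals and compared with a second, spatial normalization, but it is still treated
formally. A non-perturbative construction, based on the {\em{fermionic signature operator}}, was
given in~\cite{FR}. It was carried out in~\cite{FMR} for potentials decaying faster than
quadratically in time (see also~\cite{DM}). The perturbative analysis in~\cite{FMR}, which leads to
the Hadamard form, rests on the condition
\beq \label{small}
\int_{-\infty}^\infty \sup_{\vec{x}} |\B(t,\vec{x})|\: dt < \sqrt{2}-1 \:.
\eeq
These constructions use the spatial normalization. For~\eqref{idem} one must in addition invert the
signature operator. The same invertibility governs the existence of the Feynman propagator, whose
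dependence on the coupling constant was studied by Schwinger~\cite{schwinger} and
Ruijsenaars~\cite{ruijsenaars}. It corresponds to the asymptotic complementarity of~\cite{DS},
which is shown there to be automatic for bosons.

A condition like~\eqref{small} has shortcomings which no improvement of the constant can remove. It
depends on the reference frame and on the gauge, and it excludes electromagnetic radiation, however
weak, because radiation decays only like~$1/|t|$. We shall replace it by an invariant condition. For
an electromagnetic potential~$\B=\slashed{A}$, we define the {\em{causal flux}} by
\beq \label{fluxA}
\Phi(\slashed{A}) = \sup_{c, c'} \Big( \int_{c} A_\mu\, dx^\mu - \int_{c'} A_\mu\, dx^\mu \Big) ,
\eeq
where~$c$ and~$c'$ are future-directed causal curves with the same end points. They may be thought of
as the paths of an electron and a positron from creation to annihilation. By Stokes' theorem, the
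bracket is the flux of the field tensor through this loop. Definition~\ref{defflux} extends~$\Phi$ to
general matrix potentials.

Our main result is that the series of~\cite{FG} converges, for every mass~$m>0$, to an operator
satisfying~\eqref{idem}, provided that
\beq \label{criterion}
\boxed{ \quad \Phi(\B) < \pi \quad }
\eeq
(see Theorem~\ref{thmflux}). As the charge is absorbed into the potential, the threshold is half a
flux quantum. Apart from~\eqref{criterion}, we need only continuity and a qualitative decay condition
which allows for radiation fields. The threshold is optimal, both for the convergence of the series
and for the existence of the projector. This remains so if one restricts to electromagnetic
potentials, or to smooth matrix potentials of compact support (Theorem~\ref{thmsharp}).
Beyond the threshold, the answer depends on the mass. For decaying potentials of any size, the series
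converges for all large masses, and the projector exists outside a closed set of masses of measure
zero. This set is finite if~$\B$ has compact support (Theorem~\ref{thmstrong}), and it need not be empty.

The proof combines an estimate of angles in Hilbert space with an optimal choice of gauge and time
function. The use of angles is taken from the theory of the Magnus expansion, where it goes back to
Moan and Mityagin (see~\cite[Section~3]{casas} and~\cite{MN}). The gauge and the time function are
found by dynamic programming along causal curves. We also use the standard algebra of a pair of
projections~\cite{ASS}.

In Section~\ref{sec2} we recall the expansion and give its terms a meaning for our class of
potentials. In Section~\ref{sec3} the series is summed in terms of the scattering operator. The flux
criterion is proved in Section~\ref{sec4}. Section~\ref{sec5} treats strong fields, and
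Section~\ref{sec6} contains the examples at the threshold.

\section{The Causal Perturbation Expansion for Admissible Potentials} \label{sec2}
Let~$m>0$ and~$\Hil=L^2(\R^3,\C^4)$, with scalar product~$(.,.)$ antilinear in the first argument. We set
\[ \vec{\alpha}=\gamma^0 \vec{\gamma}\:,\quad H=-i \vec{\alpha} \cdot \nabla + m \gamma^0\:,\quad
\omega=|H|\:,\quad \epsilon = H/\omega\:,\quad \Pi_\pm = \tfrac{1}{2}(1 \pm \epsilon)\:. \]
The potential is always symmetric, meaning that the matrix~$V(x):=\gamma^0 \B(x)$ is Hermitian.
In order to count the orders, we replace~$\B$ by~$\lambda \B$ with~$\lambda \in \C$.
Then~\eqref{dirac} becomes
\beq \label{dirac2}
(i \partial_t - H + \lambda V)\, \psi = 0\:.
\eeq

\begin{Def} \label{defadm}
A continuous potential~$\B$ is {\bf{admissible}} if there is a bounded function~$T \in C^1(\R^4,\R)$,
called a {\bf{time function}} for~$\B$, such that
\[ \pm V \leq \rho := \gamma^0\, \Pdd T = \partial_t T + \vec{\alpha} \cdot \nabla T \:. \]
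We denote its oscillation by~$\ell = \sup T - \inf T$.
\end{Def} \noindent
The condition says that~$|\overline{\chi} \B \chi| \leq \overline{\chi} (\Pdd T) \chi$ for all
spinors~$\chi$, so it is Lorentz invariant. By adding a small multiple of~$\arctan t$, which
changes~$\ell$ as little as we like, we always arrange that~$\rho>0$. Then~$T$ increases strictly along
future-directed causal curves, and its level sets have measure zero.

\begin{Remark}[\bf radiation fields] \em
If~$|V(t,\vec{x})| \leq h(t)$ with~$h$ continuous and integrable, a primitive of~$h$ is a time function.
For a second example, let~$r=|\vec{x}|$ and~$w_\pm = (1+(t \pm r)^2)^{-1}$. Suppose that
\[ |A(\partial_t \pm \partial_r)| \leq C w_\pm \:,\qquad |A_\perp| \leq C \sqrt{w_+ w_-} \:, \]
where~$A_\perp$ is the part of~$A$ tangential to the spheres. A future-directed causal vector has the
form~$a_+ (\partial_t+\partial_r) + a_- (\partial_t-\partial_r) + v_\perp$ with~$a_\pm \geq 0$
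and~$|v_\perp|^2 \leq 4 a_+ a_-$. Hence a multiple of~$\arctan(t+r)+\arctan(t-r)$ is a time function
for~$\slashed{A}$. Here~$A_\perp$ may decay like~$1/|t|$ along the light cone, as it does for a free
electromagnetic wave. \hfill $\Diamond$
\end{Remark}

We shall work with the Banach spaces~$\Lo=L^1(\R,\Hil)$ and~$\Cb=C_b(\R,\Hil)$, and with the mutually
dual Hilbert spaces~$\X$ and~$\X'$ given by
\[ \|\psi\|_{\X}^2 = \int \psi^\dagger \rho\, \psi\: d^4x \:,\qquad
\|g\|_{\X'}^2 = \int g^\dagger \rho^{-1} g\: d^4x \:. \]
Then~$V : \X \to \X'$ has norm at most one. We introduce the operators
\begin{align*}
(Ju)(t) &= e^{-itH} u \:,& (r^\wedge g)(t) &= -i \int_{-\infty}^t e^{-i(t-t')H} g(t')\, dt' \:, \\
J^\dagger g &= \int_{-\infty}^\infty e^{itH} g(t)\, dt \:,& (r^\vee g)(t) &= i \int_t^\infty e^{-i(t-t')H} g(t')\, dt' \:.
\end{align*}
With~$J^* := J^\dagger \gamma^0/(2\pi)$, the vacuum operators of~\cite{FG} are
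\beq \label{vac}
k = J J^*\:,\qquad p = J \epsilon J^* \:,\qquad s^\wedge = r^\wedge \gamma^0 = s - i \pi k \:,\qquad
s^\vee = r^\vee \gamma^0 = s + i \pi k \:.
\eeq

\begin{Lemma} \label{lemmaenergy}
Let~$\Delta$ be an interval of length~$d$, and let~$1_\Delta$ be the characteristic function of the
set~$\{T \in \Delta\}$. Then
\[ \|1_\Delta J u\|_\X \leq \sqrt{d}\, \|u\| \qquad \text{and} \qquad
\|1_\Delta\, r^\wedge\, 1_\Delta\, g\|_\X \leq 2d\, \|g\|_{\X'} \:. \]
The operators~$J : \Hil \to \X \cap \Cb$, $J^\dagger : \X'+\Lo \to \Hil$
and~$r^\wedge, r^\vee : \X'+\Lo \to \X \cap \Cb$ are bounded.
\end{Lemma}
\begin{proof}
For a smooth solution of~$(i \partial_t - H) \psi = g$, the
current~$j^\mu[\psi] = \overline{\psi} \gamma^\mu \psi$ satisfies
\beq \label{current}
\partial_\mu j^\mu[\psi] = 2 \im (\psi^\dagger g) \:.
\eeq
Let~$w(x)$ be the length of~$\Delta \cap (T(x), \infty)$. Then~$0 \leq w \leq d$
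and~$\gamma^0 \Pdd w = -1_\Delta\, \rho$ almost everywhere. If~$\psi$ has spatially compact support,
multiplying~\eqref{current} by~$w$ and integrating gives
\[ \int_{t>t_0} 1_\Delta\, \psi^\dagger \rho\, \psi\: d^4x \leq d\, \|\psi(t_0)\|^2 + 2d \int |\psi^\dagger g|\: d^4x \:. \]
We apply this to~$\psi=Ju$, and to~$\psi=r^\wedge g$ with~$g$ supported in~$\{T \in \Delta\}$, for test
functions~$u$ and~$g$. The two estimates follow from the Schwarz inequality and by density.

Taking for~$\Delta$ the range of~$T$, we see that~$J : \Hil \to \X$ and~$r^\wedge : \X' \to \X$ are
bounded, and so is~$J^\dagger$ on~$\X'$ by duality. The formula
\beq \label{asy}
e^{itH} (r^\wedge g)(t) = -i J^\dagger \big( 1_{\{t'<t\}}\, g \big)
\eeq
shows that~$r^\wedge$ maps to~$\Cb$, and Minkowski's inequality gives the bound from~$\Lo$ to~$\X$.
The operator~$r^\vee = r^\wedge + i J J^\dagger$ has the same properties.
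\end{proof}

Consequently, every product~$C_0 \B C_1 \cdots \B C_n$ with~$C_i \in \{p,k,s\}$ is a bounded operator
from~$\Lo$ to~$\Cb$. Convergence of a perturbation series will always refer to this operator norm. It
implies convergence of the kernels as tempered distributions.

We can now state the result of~\cite{FG}. Setting
\[ b^< = \sum_{n=0}^\infty (-\lambda s \B)^n \:,\qquad b^> = \sum_{n=0}^\infty (-\lambda \B s)^n \:,\qquad
b = \lambda \B\, b^< \:, \]
the {\em{rescaled causal perturbation expansion}} is the formal power series \cite[Theorem~4.1]{FG}
\begin{align}
P &= \frac{1}{2} \big( \tilde{p}^{\,\res} - \tilde{k}^{\res} \big) \:,\qquad
\tilde{p}^{\,\res} = \sum_{n=0}^\infty (-\pi^2)^n\: b^< p\, (bp)^{2n}\, b^> \:, \label{series} \\
\tilde{k}^{\res} &= \sum_{n=0}^\infty \pi^{2n} \sum_{l=0}^n \binom{n-l-\frac{1}{2}}{n}
\sum_{\#Q=2l} (-1)^{1+\sum_{i \notin Q} i}\: b^< F_1\, b\, F_2 \cdots b\, F_{2n+1}\, b^> \:. \nonumber
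\end{align}
Here~$Q \subset \{1, \ldots, 2n+1\}$, and~$F_i$ equals~$p$ if~$i \in Q$ and~$k$ otherwise. As shown in
the proof of~\cite[Lemma~4.3]{FG}, the last formula is the multiplied-out form of
\beq \label{kres}
\tilde{k}^{\res} = \sum_{n=0}^\infty \binom{-\frac{1}{2}}{n} \sum_{l=0}^n \binom{n}{l} (-1)^{n-l}\: \tilde{k}^{2l+1}
\:,\qquad \tilde{k} = \sum_{n=0}^\infty (-\pi^2)^n\: b^< k\, (bk)^{2n}\, b^> \:.
\eeq
The powers of~$\tilde{k}$ are formed with the following product, in which the factor~$\delta(m-m')$ is
dropped and~$C, C' \in \{p,k\}$:
\beq \label{rules}
p \cdot p = k \cdot k = p\:,\quad p \cdot k = k \cdot p = k \:,\quad
C b^> \cdot\, b^< C' = C \cdot C' + \pi^2\, C\, b p b\, C' \:.
\eeq

\section{The Summation Procedure} \label{sec3}
Our first goal is to express~\eqref{series} through the scattering operator. The angle between non-zero
vectors is defined by~$\cos \angle(u,v) = \re (u,v)/(\|u\| \|v\|)$. It satisfies the triangle inequality.
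The next lemma is a version of Moan's estimate \cite[Lemma~3.2]{casas} in which time is measured by~$T$.

\begin{Lemma} \label{lemmaS}
For every~$\lambda \in \C$, the operator~$1+\lambda r^\wedge V$ is invertible on~$\X$. The operators
\[ \tilde{J} := (1+\lambda r^\wedge V)^{-1} J : \Hil \to \X \cap \Cb \qquad \text{and} \qquad
S := 1 + i \lambda J^\dagger V \tilde{J} : \Hil \to \Hil \]
are entire in~$\lambda$. Moreover, $S$ is invertible, and for all~$u \neq 0$,
\[ \|S^{\pm 1}\| \leq e^{|\lambda| \ell} \:,\qquad \angle(u, S^{\pm 1} u) \leq |\lambda|\, \ell \:. \]
\end{Lemma}
\begin{proof}
We divide the range of~$T$ into~$N$ consecutive intervals of length~$d=\ell/N$ and denote the
corresponding characteristic functions on space-time by~$1_1, \ldots, 1_N$. By finite propagation
speed, $1_n r^\wedge 1_{n'}$ vanishes for~$n<n'$, and~$1_n r^\vee 1_{n'}$ vanishes for~$n>n'$. Thus
\[ 1_n\, r^\wedge\, 1_{n'} = -i\, 1_n J J^\dagger 1_{n'} \qquad \text{for~$n>n'$}\:. \]
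In particular, $1+\lambda r^\wedge V$ is block triangular. By Lemma~\ref{lemmaenergy}, its diagonal
blocks are invertible once~$2|\lambda| d<1$. This gives invertibility and analyticity.

For~$\psi = \tilde{J} u$ we set~$u_n = u + i \lambda \sum_{n' \leq n} J^\dagger V 1_{n'} \psi$. The
equation for~$\psi$ becomes
\[ (1+\lambda\, 1_n r^\wedge 1_n V)\, 1_n \psi = 1_n J u_{n-1} \:. \]
Therefore~$u_n = S_n u_{n-1}$ with operators satisfying~$\|S_n - 1\| \leq |\lambda| d/(1-2|\lambda| d)$,
and~$S=S_N \cdots S_1$. For large~$N$, each factor is invertible and turns a vector by an angle of at
most~$\arcsin \|S_n-1\|$. The estimates follow as~$N \to \infty$.
\end{proof}

In view of~\eqref{asy}, $\psi=\tilde{J}u$ is a solution of~\eqref{dirac2} with
\[ \lim_{t \to -\infty} e^{itH} \psi(t) = u \:,\qquad \lim_{t \to +\infty} e^{itH} \psi(t) = Su \:. \]
It is the only solution in~$\X \cap \Cb$ with the incoming data~$u$, because for any such
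solution, $\psi + \lambda r^\wedge V \psi$ is the free solution~$Ju$. Comparing two time functions with
their sum, one sees that~$\tilde{J}$ and~$S$ do not depend on~$T$. For real~$\lambda$, two such
solutions of masses~$m$ and~$m'$ satisfy
\beq \label{twomass}
\big( \psi_m(t), \phi_{m'}(t) \big) \Big|_{t_0}^{t_1} = i (m-m') \int_{t_0}^{t_1} \big( \psi_m(t), \gamma^0 \phi_{m'}(t) \big)\, dt \:.
\eeq
Indeed, the integrated and polarized form of~\eqref{current} extends by continuity to sources in~$\X'$,
and the source terms cancel because~$\lambda V$ is Hermitian. In particular, for real~$\lambda$ the
operator~$\tilde{J} : \Hil \to \Cb$ is isometric and~$S$ is unitary.

We define the entire function~$\tilde{J}^* : \Lo \to \Hil$
by~$2 \pi\, (u, \tilde{J}^*(\lambda) f) = \langle \tilde{J}(\overline{\lambda}) u | f \rangle$, and we set
\[ \Sigma = \frac{1}{2} \big( \epsilon + S^{-1} \epsilon S \big) \:,\qquad W = \epsilon\, S^{-1} \epsilon\, S \:. \]
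These operators are related by
\beq \label{SigW}
\Sigma = \tfrac{1}{2}\, \epsilon\, (1+W) \:,\quad \Sigma^2 = \tfrac{1}{4} \big(2+W+W^{-1} \big) \:,\quad
S \Sigma = \Pi_+ S \Pi_+ - \Pi_- S \Pi_- \:.
\eeq
Let~$\Omega$ be the set of all~$\lambda \in \C$ for which the spectrum of~$W$ does not
meet~$(-\infty,0]$. It is open and contains the origin. By~\eqref{SigW}, for~$\lambda \in \Omega$ the
spectrum of~$\Sigma^2$ also avoids~$(-\infty,0]$, so that its principal square root is defined.

\begin{Prp} \label{prpsum}
The function
\beq \label{closed}
\boxed{ \quad P(\lambda) = \frac{1}{2}\: \tilde{J}\, \Big( \Sigma^{-1} - (\Sigma^2)^{-1/2} \Big)\, \tilde{J}^* \quad }
\eeq
is holomorphic on~$\Omega$, and its Taylor series at the origin is~\eqref{series}.
\end{Prp}
\begin{proof}
Holomorphy follows from the holomorphic functional calculus. For the rest we take~$\lambda$ so small
that all series converge, and we set~$K = \pi J^* b J$. From~\eqref{vac},
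\[ \tilde{k} = b^< J\, (1+K^2)^{-1} J^* b^> \:,\qquad
\tilde{p}^{\,\res} = b^< J\, (\epsilon + K \epsilon K)^{-1} J^* b^> \:. \]
The rules~\eqref{rules} amount to replacing~$J^* b^> \cdot\, b^< J$ by~$\epsilon + K \epsilon K$.
Again by~\eqref{vac},
\[ (1+\lambda s^\wedge \B)\, b^< J = J\, (1-iK) \:,\qquad J^* b^> (1+\lambda \B s^\vee) = (1+iK)\, J^* \:, \]
and hence
\[ \tilde{J} = b^< J\, (1-iK)^{-1} \:,\quad \tilde{J}^* = (1+iK)^{-1} J^* b^> \:,\quad S = (1+iK)(1-iK)^{-1} \:. \]
The last formula gives~$(1+iK)\, \Sigma\, (1-iK) = \epsilon + K \epsilon K$. We conclude that
\[ \tilde{k} = \tilde{J} \tilde{J}^* \:,\qquad \tilde{p}^{\,\res} = \tilde{J}\, \Sigma^{-1} \tilde{J}^* \:,\qquad
\tilde{k}^{2l+1} = \tilde{J}\, \Sigma^{2l} \tilde{J}^* \:. \]
Thus~\eqref{kres} turns into
\beq \label{binom}
\tilde{k}^{\res} = \sum_{n=0}^\infty \binom{-\frac{1}{2}}{n}\, \tilde{J}\, (\Sigma^2-1)^n\, \tilde{J}^*
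= \tilde{J}\, (\Sigma^2)^{-1/2} \tilde{J}^* \:,
\eeq
as claimed.
\end{proof}

For real~$\lambda$, the operator~$W$ is unitary and~$\Sigma$ is selfadjoint of norm at most one. In this
case, $\lambda \in \Omega$ if and only if~$\Sigma$ is invertible. Furthermore, the
operator~$D=\frac{1}{2}(\epsilon - S^{-1} \epsilon S)$ anticommutes with~$\Sigma$ and
satisfies~$D^2=1-\Sigma^2$. Hence {\em{the spectrum of~$\Sigma$ in~$(-1,1)$ is symmetric about zero}}.

\begin{Def}
A mass~$m>0$ is {\bf{regular}} if~$\Sigma$ is invertible at~$\lambda=1$, and {\bf{exceptional}}
otherwise. For a regular mass, the fermionic projector is
\[ P_m := P(1) = \tilde{J}\, \Xi\, \tilde{J}^* \qquad \text{with} \qquad \Xi = \Sigma^{-1}\, 1_{(-\infty,0)}(\Sigma) \:. \]
\end{Def} \noindent
Clearly, $P_m$ is symmetric and maps to solutions of~\eqref{dirac}. Since~$\|\Sigma^2-1\|<1$, the
rescaling series~\eqref{binom} converges at every regular mass. So~$P_m$ is obtained by summing the
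expansion of~\cite{FG} in this order, even if the power series in~$\lambda$ diverges.

\begin{Prp} \label{prpidem}
\begin{itemize}
\item[(i)] If~$m$ is regular, then~$2 \pi \|P_m\| = \|\Sigma^{-1}\|$. If~$m$ is exceptional, the radius
of convergence of~\eqref{series} is at most one.
\item[(ii)] The relation~\eqref{idem} holds in the following sense. Let~$I \subset (0,\infty)$ be a
compact set of regular masses on which~$\|\Sigma_m^{-1}\|$ is bounded. Then for
all~$\eta, \zeta \in L^\infty(I)$ and~$f,g \in \Lo$,
\[ \Big\langle \int_I \eta(m)\, P_m f\, dm \:\Big|\: \int_I \zeta(m')\, P_{m'} g\, dm' \Big\rangle
= \int_I \overline{\eta(m)}\, \zeta(m)\: \langle f | P_m g \rangle\: dm \:, \]
where the time integral on the left is an improper integral.
\end{itemize}
\end{Prp}
\begin{proof}
(i) As~$\tilde{J}$ is isometric, $2 \pi \|P(\lambda)\| = \|\Xi\|$ for real~$\lambda \in \Omega$. This
equals~$\|\Sigma^{-1}\|$ by the symmetry of the spectrum (if~$D=0$, then~$\Sigma=\epsilon$). If~$m$ is
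exceptional, let~$\lambda_1 \leq 1$ be the smallest positive number outside~$\Omega$. Then~$P(\lambda)$
is analytic and unbounded on~$[0,\lambda_1)$, so the radius of convergence is at most~$\lambda_1$.

(ii) The operators of Lemma~\ref{lemmaenergy} are uniformly bounded and weakly continuous in~$m$.
Hence all the operator families below are measurable. Let~$\psi_m = \tilde{J}_m u_m$
and~$\phi_m = \tilde{J}_m v_m$ with~$u,v \in L^2(I,\Hil)$. We claim that
\beq \label{massdec}
\Big\langle \int_I \psi_m\, dm \:\Big|\: \int_I \phi_{m'}\, dm' \Big\rangle = 2 \pi \int_I (u_m, \Sigma_m v_m)\: dm \:.
\eeq
This gives~(ii), because~$\Xi \Sigma \Xi = \Xi$. By~\eqref{twomass}, the contribution of the time
interval~$[t_0,t_1]$ to the left side is~$Q(t_1)-Q(t_0)$, where
\[ Q(t) = \mathrm{PP}\! \iint \frac{(\psi_m(t), \phi_{m'}(t))}{i (m-m')}\: dm\, dm'
= \frac{1}{2} \int \sgn(\sigma)\, \big( \check{\psi}(\sigma,t), \check{\phi}(\sigma,t) \big)\, d\sigma \]
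and~$\check{\psi}(\sigma,t) = \int e^{i \sigma m} \psi_m(t)\, dm$. This sesquilinear form is bounded
on~$L^2(dm,\Hil)$. In the limits~$t \to \pm \infty$ we may therefore replace~$\psi_m$ and~$\phi_m$ by
their free asymptotes, and we may assume that the data of the asymptotes are smooth and compactly
supported in the mass and the momentum. Since~$\partial_m \omega>0$, the phase~$\sigma m \mp t \omega$
has no stationary point in~$m$ if~$\pm \sigma t<0$. Integration by parts in~$m$ thus shows
that~$\sgn(\sigma)$ acts asymptotically as~$\sgn(t)\, \epsilon$. By Plancherel's theorem,
\[ Q(-\infty) = -\pi \int_I (u_m, \epsilon v_m)\, dm \:,\qquad Q(+\infty) = \pi \int_I (S u_m, \epsilon S v_m)\, dm \:, \]
which proves~\eqref{massdec}.
\end{proof} \noindent
Formula~\eqref{massdec} identifies~$\Sigma$ with the fermionic signature operator of~\cite{FR, FMR},
written in terms of the incoming data.

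\section{The Flux Criterion} \label{sec4}
To extend~\eqref{fluxA} to matrix potentials, we let the curves carry a spinor, as in the classical
electron model of Barut and Zanghi~\cite{BZ}.

\begin{Def} \label{defflux}
A {\bf{world line}}~$c$ is a piecewise $C^1$-curve~$x(\tau)$ together with a piecewise continuous
spinor~$\chi(\tau)$ such that~$\dot{x}^\mu = \overline{\chi} \gamma^\mu \chi$. Its action and the
{\bf{causal flux}} of~$\B$ are
\[ \mathcal{I}(c) = \int \overline{\chi}\, \B(x)\, \chi\: d\tau \:,\qquad
\Phi(\B) = \sup_{c,c'} \big( \mathcal{I}(c) - \mathcal{I}(c') \big) \:, \]
where~$c$ and~$c'$ run over all world lines with the same initial point and the same end point.
\end{Def} \noindent
World lines are causal and future-directed. Conversely, such a curve, parametrized by time with
velocity~$\vec{v}$, becomes a world line by choosing~$\chi = (1+\vec{v} \cdot \vec{\alpha})^{1/2} \chi_0$,
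where~$\chi_0$ is a unit eigenvector of~$\gamma^0$. So for~$\B=\slashed{A}$ we get back~\eqref{fluxA}.
The causal flux is a Lorentz invariant seminorm, and it is unchanged under gauge
transformations~$\B \to \B + \Pdd \Lambda$. For an admissible potential, $|\mathcal{I}(c)| \leq \ell$, so that
\beq \label{fluxbound}
\Phi(\B) \leq 2 \ell < \infty \:,\qquad \text{and similarly} \qquad
\Phi(\B) \leq 2 \int_{-\infty}^\infty \sup_{\vec{x}} |V(t,\vec{x})|\: dt \:.
\eeq

\begin{Thm} \label{thmflux}
Let~$\B$ be admissible and~$m>0$. Then the series~\eqref{series} converges to~\eqref{closed} for
all~$\lambda \in \C$ with~$|\lambda|\, \Phi(\B) < \pi$. In particular, if~$\Phi(\B)<\pi$, then every
mass is regular, the series converges at~$\lambda=1$ to the idempotent operator~$P_m$, and
\[ 2 \pi\, \|P_m\| = \|\Sigma_m^{-1}\| \leq \frac{1}{\cos (\Phi(\B)/2)} \:. \]
\end{Thm}
\begin{proof}
Writing~$\Phi=\Phi(\B)$, we shall prove that for all~$\lambda \in \C$ and~$u \neq 0$,
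\beq \label{angleW}
\angle(u, W u) \leq |\lambda|\, \Phi \:.
\eeq
We first construct a suitable gauge and time function. As a reference, we take the time axis with the
constant spinor~$\chi_0$. For~$x \in \R^4$, let~$T_+(x)$ and~$T_-(x)$ be the supremum and the infimum
of~$\mathcal{I}(c)$ over all world lines which follow the reference from~$t=-\infty$ up to some time and
end at~$x$. Then
\[ |T_\pm| \leq \ell \qquad \text{and} \qquad 0 \leq T_+ - T_- \leq \Phi \:, \]
because any two of these world lines agree up to a common point. Let~$\chi$ be a spinor
and~$j^\mu=\overline{\chi} \gamma^\mu \chi$. Appending a straight segment to a world line, we find that
for all~$\tau \geq 0$,
\beq \label{dynprog}
T_-(x+\tau j) - T_-(x) \leq \int_0^\tau \overline{\chi}\, \B(x+\tau' j)\, \chi\: d\tau' \leq T_+(x+\tau j) - T_+(x) \:.
\eeq
In particular, $T+T_+$ and~$T-T_-$ are non-decreasing in all future causal directions. Their non-trivial
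superlevel sets are therefore bounded by Lipschitz graphs, and so~$T_\pm$ are measurable.

Let a superscript~$\delta$ denote convolution with a non-negative mollifier supported in the ball of
radius~$\delta$. Mollifying~\eqref{dynprog} and differentiating at~$\tau=0$ gives
\[ \gamma^0 \Pdd T_-^\delta \leq V^\delta \leq \gamma^0 \Pdd T_+^\delta \:. \]
We set
\[ \Lambda = \tfrac{1}{2} \big( T_+^\delta + T_-^\delta \big) \:,\qquad
T' = \tfrac{1}{2} \big( T_+^\delta - T_-^\delta \big) \:. \]
Then~$T'$ is a time function for the potential~$\B^\delta - \Pdd \Lambda$, and its oscillation is at
most~$\Phi/2$. By Lemma~\ref{lemmaS}, the scattering operator~$S'$ of this potential and its inverse
turn every vector by at most~$|\lambda| \Phi/2$. As~$\epsilon$ is a unitary involution, the same holds
for~$\epsilon S'^{-1} \epsilon$. Hence~$W'=(\epsilon S'^{-1} \epsilon) S'$ satisfies~\eqref{angleW}.
By Lemma~\ref{lemmagauge} below, $W'$ is also the operator~$W$ of the potential~$\B^\delta$.
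Lemma~\ref{lemmacont} allows us to take the limit~$\delta \searrow 0$, which proves~\eqref{angleW}.

Now let~$\theta := |\lambda| \Phi<\pi$. Then~\eqref{angleW} implies that for all~$\kappa \geq 0$,
\beq \label{below}
\|(W+\kappa) u\| \geq \cos(\theta/2)\, \big( \|Wu\| + \kappa \|u\| \big) \:.
\eeq
As~$W$ is invertible, $(-\infty,0]$ contains no approximate eigenvalue, and thus no boundary point of
the spectrum. Being connected and unbounded, this half line lies in the resolvent set. Hence~$\Omega$
contains the disc~$|\lambda| \Phi<\pi$, and Proposition~\ref{prpsum} gives the convergence. The remaining
statements follow from Proposition~\ref{prpidem}, using~\eqref{SigW} and~\eqref{below}
with~$\lambda=\kappa=1$.
\end{proof}

\begin{Remark}[\bf pair creation and spatial normalization] \em
Since~$\|\Pi_+ S \Pi_-\| \leq \|D\|$ and~$D^2 = 1-\Sigma^2$, a field with~$\Phi<\pi$ lifts no state of
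the sea to positive frequency with a probability larger than~$\sin^2(\Phi/2)$. We also note that the
projector with spatial normalization~\cite{FT} is
$\frac{1}{2} \tilde{J} \big( \Sigma\, (\Sigma^2)^{-1/2} - 1 \big) \tilde{J}^*$. It is holomorphic
on~$\Omega$, so its expansion converges in the same disc. \hfill $\Diamond$
\end{Remark}

We still owe the two lemmas used above.

\begin{Lemma} \label{lemmagauge}
Let~$\Lambda \in C^1(\R^4,\R)$ be bounded. If~$\B$ and~$\B+\Pdd \Lambda$ are admissible, their
scattering operators agree up to a scalar factor.
\end{Lemma}
\begin{proof}
Let~$T$ be a common time function. Then~$2T \pm \Lambda$ are bounded and non-decreasing along causal
curves. For any~$v<1$, such a function tends to its supremum as~$t \to \infty$ and to its infimum
as~$t \to -\infty$, uniformly in the cone~$|\vec{x}| \leq v |t|$. Thus~$\Lambda$ has
limits~$\Lambda_\pm$ in these cones, independent of~$v$.

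Suppose that the Fourier transform of~$u$ is smooth with compact support. Since~$m>0$, the group
velocities stay below some~$v<1$. By non-stationary phase, the norm of~$e^{-itH}u$ outside the
corresponding cone tends to zero. By density, we obtain for all~$u \in \Hil$
\[ \lim_{t \to \pm \infty} \big\| \big( e^{i \lambda \Lambda(t,.)} - e^{i \lambda \Lambda_\pm} \big)\, e^{-itH} u \big\| = 0 \:. \]
Therefore~$e^{i \lambda \Lambda} \tilde{J} u \in \X \cap \Cb$ is the solution for the
potential~$\B+\Pdd \Lambda$ with incoming data~$e^{i \lambda \Lambda_-} u$, and its outgoing data
are~$e^{i \lambda \Lambda_+} Su$.
\end{proof}

\begin{Lemma} \label{lemmacont}
As~$\delta \searrow 0$, the scattering operator of~$\B^\delta$ and its inverse converge strongly
to~$S$ and~$S^{-1}$.
\end{Lemma}
\begin{proof}
Since~$T^\delta$ is a time function for~$\B^\delta$, all these operators have norm at
most~$e^{|\lambda| \ell}$. So it suffices to treat~$S$, and by Cauchy's estimates we may consider each
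order in~$\lambda$ separately. Let~$\vartheta_y$ denote translation by~$y \in \R^4$. It commutes
with~$r^\wedge$. By Fubini's theorem, the term of order~$n$ is a multiple of the average of
\beq \label{transl}
J^\dagger \vartheta_{y_1} V\, (\vartheta_{y_2-y_1} r^\wedge)\, V \cdots V\,
(\vartheta_{y_n-y_{n-1}} r^\wedge)\, V\, \vartheta_{-y_n} J
\eeq
over~$|y_1|, \ldots, |y_n| \leq \delta$, weighted with the mollifier. We have~$\vartheta_y J = J U_y$
and~$J^\dagger \vartheta_y = U_y J^\dagger$ with a strongly continuous unitary group~$U_y$.
Applying Lemma~\ref{lemmaenergy} to the time function~$T+\vartheta_{-y} T$, we see
that~$\vartheta_y r^\wedge : \X' \to \X$ has norm at most~$4 \ell$. For a test function~$g$, the
vector~$\vartheta_y r^\wedge g = r^\wedge \vartheta_y g \in \X$ is continuous in~$y$.
Thus~$\vartheta_y r^\wedge$ is strongly continuous in~$y$. The product~\eqref{transl} is therefore
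strongly continuous in~$(y_1, \ldots, y_n)$, and the result follows.
\end{proof}

\section{The Fermionic Projector in Strong Fields} \label{sec5}
We now drop the bound on the flux. We call a continuous potential {\em{decaying}}
if~$|V(t,\vec{x})| \leq h(t)$ with a continuous integrable function~$h>0$, and if~$V(t,\vec{x}) \to 0$
as~$|\vec{x}| \to \infty$ for every~$t$. In this section we choose~$\rho=h$, so
that~$\X = L^2(h\, dt, \Hil)$. The set of exceptional masses is denoted by~$\E$.

\begin{Thm} \label{thmstrong}
Let~$\B$ be a decaying potential of arbitrary size.
\begin{itemize}
\item[(i)] The radius of convergence of~\eqref{series} tends to infinity as~$m \to \infty$.
\item[(ii)] The set~$\E$ is bounded, closed in~$(0,\infty)$ and of Lebesgue measure zero.
\item[(iii)] If~$\B$ has compact support, then~$\E$ is finite. For every~$m_0 \in \E$ there are a test
function~$f$ and a constant~$c>0$ such that
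\[ \langle f | P_m f \rangle \leq -\frac{c}{m-m_0} \qquad \text{for all~$m>m_0$ close to~$m_0$}\:. \]
\end{itemize}
\end{Thm} \noindent
By the last statement, the mass integral of~$P_m$ diverges at~$m_0$, no matter how~$P_{m_0}$ is defined.

For the proof we continue the Feynman propagator to complex masses~$\mu$ in the sector
$\mathbb{S} = \{ \mu \neq 0 : -\pi/4 \leq \arg \mu \leq 0 \}$. Replacing~$m$ by~$\mu$ in~$H$, we define
the Fourier multipliers~$\omega = (\mu^2 + |\vec{q}\,|^2)^{1/2}$ and~$\Pi_\pm = \frac{1}{2}(1 \pm H/\omega)$.
Uniformly on~$\mathbb{S}$,
\[ \im \omega \leq 0 \:,\qquad \re \omega \geq c\, (|\mu|+|\vec{q}\,|) \:,\qquad
|\partial_\mu \omega| + \|\Pi_\pm\| \leq C \:. \]
The two parts of the Feynman propagator are the integral operators~$R_\pm$ with kernels
\[ R_\pm(t,t') = \mp i\, \Theta \big( \pm (t-t') \big)\, e^{-i \omega |t-t'|}\, \Pi_\pm \:, \]
where~$\Theta$ is the Heaviside function. The product~$R_+ V R_-$ has the kernel
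\[ Z(t,t') = \int_{-\infty}^{\min(t,t')} e^{-i \omega (t-\tau)}\, \Pi_+ V(\tau)\, \Pi_-\, e^{-i \omega (t'-\tau)}\: d\tau \:. \]
We estimate it with an integration by parts of a kind familiar from the external field problem.

\begin{Lemma} \label{lemmaZ}
The kernel~$Z$ is a bounded continuous function with values in the compact operators on~$\Hil$. Moreover,
$\sup_{t,t'} \|Z(t,t')\| \to 0$ as~$|\mu| \to \infty$ in~$\mathbb{S}$.
\end{Lemma}
\begin{proof}
We have~$\|Z\| \leq C \int \sup_{\vec{x}} |V|\, dt$, and a decaying potential is a limit of test functions
in this norm. So let~$V \in C^\infty_0(\R^4)$. The operator
\[ Y(\tau) = \int_0^\infty e^{-\sigma \omega}\, \Pi_+ V(\tau)\, \Pi_-\, e^{-\sigma \omega}\: d\sigma \]
and its derivative~$\dot{Y}$ are compact and of norm~$O(1/|\mu|)$, and~$\omega Y + Y \omega = \Pi_+ V \Pi_-$
as quadratic forms. Hence the integrand of~$Z$ equals
\[ -i\, \frac{d}{d\tau} \Big( e^{-i \omega (t-\tau)}\, Y\, e^{-i \omega (t'-\tau)} \Big)
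+ i\, e^{-i \omega (t-\tau)}\, \dot{Y}\, e^{-i \omega (t'-\tau)} \:. \]
Integrating over~$\tau$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstrong}]
(i) Let~$V_I(t) = e^{itH} V(t) e^{-itH}$, and let~$S(t,t')$ be the evolution operator of the
equation~$\dot{u} = i \lambda V_I u$, given by the Dyson series. It has norm at
most~$\exp(|\lambda| \int h)$, and~$S=S(\infty,-\infty)$. By Lemma~\ref{lemmaZ} with~$\mu=m$, the operator
\[ N(t) := \int_{-\infty}^t [\epsilon, V_I(\tau)]\, d\tau = 2\, e^{itH} \big( Z(t,t) - Z(t,t)^\dagger \big)\, e^{-itH} \]
is compact and tends to zero as~$m \to \infty$, uniformly in~$t$. Integrating by parts,
\begin{align*}
[\epsilon, S] &= i \lambda \int S(\infty,t)\, \dot{N}(t)\, S(t,-\infty)\, dt \\
&= i \lambda\, N(\infty)\, S + \lambda^2 \int S(\infty,t)\, [N(t), V_I(t)]\, S(t,-\infty)\, dt \:.
\end{align*}
Thus~$[\epsilon,S]$ is compact, and it tends to zero as~$m \to \infty$, locally uniformly in~$\lambda$.
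Since~$W-1 = \epsilon S^{-1} [\epsilon,S]$, any given disc lies in~$\Omega$ for large~$m$.

(ii) The set~$\E$ is bounded by~(i). It is closed because, by the Dyson series, $\Sigma_m$ is norm
continuous in~$m$. As~$[\epsilon,S]$ is compact, the operators~$\Pi_\pm S \Pi_\pm$ are Fredholm
on~$\Pi_\pm \Hil$, and deforming~$\lambda$ to zero shows that their index vanishes. From now on
let~$\lambda=1$. The unitary operator~$S$ maps the kernel of~$\Pi_+ S \Pi_+$ into the kernel
of~$(\Pi_- S \Pi_-)^\dagger$. In view of~\eqref{SigW}, it follows that
\beq \label{exc}
m \in \E \quad \Longleftrightarrow \quad \text{$\Pi_- S \Pi_-$ has a non-trivial kernel in~$\Pi_- \Hil$}\:.
\eeq
If~$u$ lies in this kernel, the solution~$\psi=\tilde{J}u$ has no incoming positive and no outgoing
negative frequencies. Hence~$\Pi_\pm \psi = -R_\pm V \psi$. This means that for~$\mu=m$, the
solution~$\psi$ lies in the kernel of
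\[ M(\mu) := 1 + (R_+ + R_-) V = (1+R_+ V)(1+R_- V) - R_+ V R_- V \::\: \X \to \X \:. \]

An operator on~$\X$ with kernel~$\kappa(t,t') V(t')$ has norm at
most~$(\iint \|\kappa\|^2\, h(t) h(t'))^{1/2}$. By dominated convergence, $M$ is norm continuous
on~$\mathbb{S}$ and holomorphic in the interior. The Volterra operators~$R_\pm V$
satisfy~$\|(R_\pm V)^n\| \leq C^n/(n-1)!$, so that~$1+R_\pm V$ have uniformly bounded inverses.
By Lemma~\ref{lemmaZ}, the operator~$R_+ V R_- V$ is compact, and it is small for large~$|\mu|$.
Therefore~$M(\mu)$ is Fredholm of index zero. By the analytic Fredholm theorem, it is invertible in
the interior of~$\mathbb{S}$ outside a discrete set.

Given~$m_0>0$, we choose an operator~$F$ of finite rank such that~$M(m_0)+F$ is invertible. In a closed
half disc around~$m_0$, the operator~$M(\mu)$ fails to be invertible exactly at the zeros of
\beq \label{det}
\det \big( 1 - F\, (M(\mu)+F)^{-1} \big) \:.
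\eeq
This function is continuous, holomorphic in the interior and not identically zero. By the boundary
uniqueness theorem of F.~and~M.~Riesz, its real zeros form a null set.

(iii) By finite propagation speed, there is a ball in~$\R^3$ with characteristic function~$1_B$ such
that~$G:=S-1$ and~$G':=S^{-1}-1$ are unchanged when multiplied by~$1_B$ from either side. The Dyson
series shows that~$G$ and~$G'$ extend to entire functions of~$m$. Recall that~$1+XY$ is invertible if
and only if~$1+YX$ is. Hence, by~\eqref{exc}, $m$ is exceptional if and only if
\[ E := 1 + G\, (1_B \Pi_- 1_B) \]
is not invertible. The operator~$\omega^{-1}$ is the convolution with
\[ \frac{m K_1(mr)}{2 \pi^2 r} = \frac{1}{2 \pi^2 r^2} + m^2 f_1(m^2 r^2) + m^2 (\log m + \log r)\, f_2(m^2 r^2) \:, \]
where~$f_1$ and~$f_2$ are entire. When applying~$H$, the derivatives of the first summand give the Riesz
transforms, and all other terms are locally integrable. Consequently~$E=E(m,\, m^2 \log m)$ with an entire
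operator-valued function~$E(z,w)$. Define~$E'$ in the same way with~$G'$ in place of~$G$. Then for~$m>0$,
\[ E E' - 1 = -G\, \Pi_+ G' \Pi_- 1_B \qquad \text{and} \qquad E' E - 1 = -G' \Pi_+ G\, \Pi_- 1_B \]
are compact. They remain so in the limit~$m \searrow 0$. Thus~$E(0,0)$ is Fredholm, and its index is
zero by continuity.

Forming a determinant as in~\eqref{det}, we obtain a function~$d(z,w)$, holomorphic near the origin, such
that the small exceptional masses are the zeros of
\[ d(m,\, m^2 \log m) = \sum_{n=0}^\infty m^n\, q_n(\log m) \:, \]
where~$q_n$ is a polynomial of degree at most~$n/2$. By~(ii), not all~$q_n$ vanish. If~$q_n$ is the first
non-zero polynomial, the later terms add up to~$O\big( (m\, |\log m|^{1/2})^{n+1} \big) = o(m^n)$. Hence
there are no zeros for small~$m$. Near any~$m_0>0$, the corresponding determinant is analytic in~$m$, and
by~(ii) its zeros are isolated. So the bounded set~$\E$ has no accumulation point, and it is finite.

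Finally, let~$m_0 \in \E$. The selfadjoint family~$\Sigma_m$ is analytic near~$m_0$.
As~$\Sigma^2-1$ is compact, zero is an isolated eigenvalue of~$\Sigma_{m_0}$ of finite multiplicity. By
Rellich's theorem \cite[\S II.6 and \S VII.3]{kato}, the nearby eigenvalues and unit eigenvectors can be
chosen analytic in~$m$. No branch vanishes identically, and the spectrum is symmetric. Hence one
branch~$\nu(m)$, with eigenvector~$e(m)$, satisfies~$-C(m-m_0) \leq \nu(m)<0$ for~$m>m_0$ close to~$m_0$.
Then
\[ \langle f | P_m f \rangle = 2 \pi\, (\tilde{J}^* f, \Xi \tilde{J}^* f)
\leq \frac{|\langle \tilde{J}_m e(m) | f \rangle|^2}{2 \pi\, \nu(m)} \:, \]
and we choose~$f$ such that the numerator does not vanish at~$m_0$.
\end{proof}

\section{The Sharpness of the Flux Criterion} \label{sec6}
We finally show that exceptional masses appear as soon as the flux is allowed to exceed~$\pi$.

\begin{Thm} \label{thmsharp}
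Let~$m_0>0$ and~$\varepsilon>0$.
\begin{itemize}
\item[(i)] There is an electromagnetic potential~$\B = a(t)\, \gamma^1$ with~$a \in C^\infty_0(\R)$
and~$\Phi(\B)<\pi+\varepsilon$ for which all masses in~$(0,m_0]$ are exceptional.
\item[(ii)] There is a potential~$\B \in C^\infty_0(\R^4)$ with~$\Phi(\B)<\pi+\varepsilon$ for
which~$m_0$ is exceptional.
\end{itemize}
\end{Thm} \noindent
By Proposition~\ref{prpidem}~(i), the series diverges after multiplying these potentials by any factor
larger than one. Thus the constant~$\pi$ in Theorem~\ref{thmflux} cannot be increased. Part~(i) also
shows that Theorem~\ref{thmstrong}~(ii) fails without spatial decay. The potential in~(ii) is not purely
electromagnetic, and we do not know whether it can be so chosen.

\begin{proof}
Let~$a_\delta \geq 0$ be a smooth function of integral one, supported in~$(0,\delta)$.

(i) For~$V=\kappa\, a_\delta(t)\, \alpha^1$ with~$\kappa>0$, the operator~$S$ acts in momentum space as
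multiplication by a continuous matrix function. We write~$H(\vec{q}\,) = q_1 \alpha^1 + m_\perp \beta$,
where~$m_\perp^2 = m^2+q_2^2+q_3^2$ and~$\beta$ is a Hermitian involution anticommuting with~$\alpha^1$.
The pair~$(\alpha^1,\beta)$ is unitarily equivalent to two copies of a pair of Pauli matrices.
Hence~$\Pi_+ S \Pi_+ = z_\delta(\kappa, q_1, m_\perp)\, \Pi_+$ with a continuous complex
function~$z_\delta$. As~$\delta \searrow 0$, the matrix~$S(\vec{q}\,)$ tends to~$e^{i \kappa \alpha^1}$, so that
\[ z_\delta(\kappa, q_1, m_0) \to \cos \kappa + \frac{i q_1 \sin \kappa}{\sqrt{q_1^2+m_0^2}} \]
locally uniformly. As a mapping from~$\R^2$ to~$\C$, the limit has a non-degenerate zero
at~$(\kappa,q_1)=(\pi/2,0)$. By the stability of the mapping degree, $z_\delta(.,.,m_0)$ has a zero
with~$2 \kappa<\pi+\varepsilon$ for small~$\delta$. For this~$\kappa$, \eqref{fluxbound}
gives~$\Phi<\pi+\varepsilon$. If~$m \leq m_0$, the value~$m_\perp=m_0$ is attained for suitable~$q_2$
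and~$q_3$. Then~$\Pi_+ S \Pi_+$ is not invertible on~$\Pi_+ \Hil$, and by~\eqref{SigW} the mass is
exceptional.

(ii) Let~$m=m_0$. We shall construct a solution which is of negative frequency in the past and of
positive frequency in the future. Its incoming data then lie in the kernel of~$\Sigma$. A short pulse
achieves this approximately, and a small additional potential removes the error.

The matrix~$\Gamma = i \gamma^0 \gamma^5$ is a Hermitian involution which anticommutes with~$\gamma^0$
and~$\vec{\alpha}$, and thus with~$\epsilon$. By Lemma~\ref{lemmatorus} below, there is a
non-zero~$f \in C^\infty_0(\R^3,\C^4)$ with connected support and~$\Gamma f = f$ such that the current
of~$f+\epsilon f$ is timelike on~$\supp f$. The free solutions~$\psi_\pm = \pm J \Pi_\pm f$ have the
initial values~$\frac{1}{2}(\epsilon f \pm f)$. They have the same norm,
because~$\Gamma \epsilon f = -\epsilon f$. We choose a bounded connected open
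set~$\mathscr{U} \supset \supp f$, a function~$\varphi \in C^\infty_0(\mathscr{U},[0,1])$ equal to one
on~$\supp f$, and~$t_0>0$ with the following properties: The current of~$\psi_+$ is timelike
on~$[0,4t_0] \times \overline{\mathscr{U}}$, and the distance from~$\supp \varphi$
to~$\partial \mathscr{U}$ exceeds~$4t_0$. We set~$\mathscr{O} = (t_0,4t_0) \times \mathscr{U}$.

For~$\delta<t_0$, consider the pulse
\[ V_0 = \pi\, a_\delta(t)\, \varphi(\vec{x})\, \Gamma_+ \qquad \text{with} \qquad \Gamma_+ = \tfrac{1}{2}(1+\Gamma) \:. \]
As~$0 \leq V_0 \leq \pi a_\delta(t)$, the action of every world line lies in~$[0,\pi]$.
Thus~$\Phi(\gamma^0 V_0) \leq \pi$. Let~$\psi_1$ be the solution for this potential which equals~$\psi_-$
for~$t \leq 0$. By Gr\"onwall's lemma, all Sobolev norms of~$\psi_1(t)$ are bounded uniformly in~$\delta$.
The same is then true for the time derivative of~$\exp(-i \pi \varphi \Gamma_+ \int_0^t a_\delta)\, \psi_1(t)$.
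Hence, in every Sobolev norm,
\[ \lim_{\delta \searrow 0} \psi_1(\delta) = e^{i \pi \varphi \Gamma_+}\, \psi_-(0) = \psi_+(0) \:. \]
It follows that on the time interval~$[t_0,4t_0]$, the difference~$\psi_1-\psi_+$ tends to zero with all
derivatives. Writing it as~$(\psi_1-\psi_-) - Jf$, we see that at time~$t \geq 0$ it is supported within
distance~$t$ of~$\supp \varphi$.

Let~$\eta(t)$ be smooth, equal to one for~$t \leq 2t_0$ and to zero for~$t \geq 3t_0$. We set
\[ \psi_2 = \psi_+ + \eta\, (\psi_1-\psi_+) \:. \]
The divergence~$\partial_\mu j^\mu[\psi_2]$ is supported in a fixed compact subset of~$\mathscr{O}$ and
tends to zero with all derivatives. Its integral is~$\|\psi_+(0)\|^2-\|\psi_-(0)\|^2=0$.
Since~$\mathscr{O}$ is connected, the Poincar\'e lemma for compact supports provides a smooth vector
field~$y$, depending linearly and continuously on this divergence and supported in a fixed compact subset
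of~$\mathscr{O}$, such that~$j[\psi_2]+y$ is divergence-free.

Next we realize this vector field as a current. For~$c=(c_0,\vec{c}\,) \in \R^4$, the Jacobian of the
mapping~$c \mapsto j[(1+c_0+\vec{c} \cdot \vec{\alpha})\, \psi_2(x)]$ at~$c=0$ is the symmetric matrix with
quadratic form
\[ 2\, (c_0^2 + |\vec{c}\,|^2)\, j^0[\psi_2] + 4\, c_0\, \vec{c} \cdot \vec{\jmath}\,[\psi_2] \:. \]
For small~$\delta$ it is uniformly positive definite on~$\mathscr{O}$, because the current is timelike.
The implicit function theorem gives a smooth function~$c(x)$, vanishing wherever~$y$ does and tending to
zero in~$C^1$, such that
\[ \psi := (1+c_0+\vec{c} \cdot \vec{\alpha})\, \psi_2 \qquad \text{satisfies} \qquad j[\psi] = j[\psi_2]+y \:. \]
The error~$g := (i \partial_t - H + V_0)\, \psi$ is supported in a fixed compact subset of~$\mathscr{O}$
and tends to zero uniformly. By~\eqref{current}, the function~$\psi^\dagger g$ is real. Therefore
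\[ V_1 := -\frac{g \psi^\dagger + \psi g^\dagger}{|\psi|^2} + \frac{\psi^\dagger g}{|\psi|^4}\: \psi \psi^\dagger \:, \]
extended by zero outside~$\mathscr{O}$, is a Hermitian test function with~$V_1 \psi = -g$, and it tends
to zero uniformly. Thus~$\psi$ solves the Dirac equation for~$\B=\gamma^0 (V_0+V_1)$. It equals~$\psi_-$
for~$t \leq 0$ and~$\psi_+$ for~$t \geq 4t_0$. By~\eqref{fluxbound}, $\Phi(\B)<\pi+\varepsilon$ for
small~$\delta$.
\end{proof}

To complete the argument, we construct the spinor field~$f$.

\begin{Lemma} \label{lemmatorus}
There is a non-zero~$f \in C^\infty_0(\R^3,\C^4)$ with connected support and~$\Gamma f=f$ such
that~$j[f+\epsilon f]$ is timelike on~$\supp f$.
\end{Lemma}
\begin{proof}
Since~$\omega^{-1}$ is the convolution with an integrable function, $\epsilon=\omega^{-1} H$ acts on all
functions with bounded $C^1$-norm. We begin with a planar configuration. On the
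eigenspace~$\Gamma=1$, the matrices~$-i \gamma^1, -i\gamma^2, -i\gamma^3$ are anticommuting Hermitian
involutions. In a suitable basis, they are the Pauli matrices up to a common sign. For a unit
vector~$\vec{n}$, let~$\chi$ be a unit spinor with
\beq \label{chin}
\Gamma \chi = \chi \qquad \text{and} \qquad -i\, (\vec{n} \cdot \vec{\gamma})\, \chi = \chi \:.
\eeq
Let~$F \in C^\infty(\R)$ be positive on~$(-1,1)$ and zero elsewhere. For~$f=F(\vec{n} \cdot \vec{x})\, \chi$ we get
\[ \epsilon f = \tilde{F}(\vec{n} \cdot \vec{x})\, \gamma^0 \chi \qquad \text{with} \qquad
\tilde{F} = (m+\partial)\, (m^2-\partial^2)^{-1/2} F \:. \]
The operator~$(m^2-\partial^2)^{-1/2}$ is the convolution
with~$\frac{1}{\pi} \int_m^\infty e^{-\kappa |\sigma|} (\kappa^2-m^2)^{-1/2}\, d\kappa$.
Hence~$\tilde{F}(-1)>0$ and~$\tilde{F}(1)<0$. As the matrices~$\vec{\alpha} \gamma^0$ are anti-Hermitian,
the current of~$f+\epsilon f$ equals~$(F^2+\tilde{F}^2, \vec{0}\,)$. It is timelike
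for~$|\vec{n} \cdot \vec{x}| \leq 1$.

We now bend the plane into a large torus. On a torus of revolution~$\mathscr{N}$, the unit normal
is~$\vec{n} = \pm (\sin \theta \cos \phi, \sin \theta \sin \phi, \cos \theta)$ in angular
coordinates~$\theta, \phi \in \R/2\pi \mathbb{Z}$. With the appropriate sign, the spinor with the components
\[ \chi = e^{i \theta/2}\, \big( \cos (\theta/2),\: e^{i \phi} \sin (\theta/2) \big) \]
is a smooth solution of~\eqref{chin} on all of~$\mathscr{N}$. For large~$L$ we set
\[ f_L \big( L \vec{y} + \sigma\, \vec{n}(\vec{y}) \big) = F(\sigma)\, \chi(\vec{y})
\qquad \text{for~$\vec{y} \in \mathscr{N}$ and~$|\sigma| \leq 1$} \:, \]
and~$f_L=0$ elsewhere. The $C^1$-norms of~$f_L$ are bounded. As~$L \to \infty$, the
translates~$f_L(L \vec{y} + .)$ converge in~$C^1_{\mathrm{loc}}$ to the planar configurations, uniformly
in~$\vec{y}$. Therefore the translates of~$\epsilon f_L$ converge locally uniformly to their planar
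counterparts, again uniformly in~$\vec{y}$. For large~$L$, the field~$f_L$ has the required properties.
\end{proof}

\end{document}
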